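\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DSIC}{\texttt{DSIC}}
\newcommand{\BB}{\texttt{BB}}
\newcommand{\SAFE}{\texttt{SAFE}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\FB}{\mathtt{FB}}
\newcommand{\Prod}{\mathtt{Product}}
\newcommand{\Fund}{\mathtt{Fund}}
\newcommand{\Expend}{\mathtt{Expend}}
\newcommand{\Solo}{\mathtt{Solo}}
\newcommand{\F}{\mathcal{F}^{2}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Dimension-Free Contract Design for the Multi-Agency Model}
\author{Claude}
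\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study contracts between $m$ principals and a team of agents with hidden actions. The project may have any number of outcomes, and each principal privately holds an arbitrary non-negative value for each of them. A contract may exclude principals from the benefit of the project. The known approximation guarantees for this model require that the project simply succeeds or fails, so that each principal has a single private number.

Our main tool is a rule that maximizes a \emph{product} of bids, charges a flat fee, and never runs a deficit. Call a way of running the project $\gamma$-affordable if it costs at most $\gamma$ times the revenue that it could earn from one fixed price paid by at least two principals. We obtain three results.

First, for every $\gamma<1/(2e)$, an exactly budget-balanced contract, truthful and individually rational in expectation, obtains a constant fraction of the total value of the best $\gamma$-affordable plan. The constant does not depend on the numbers of principals, agents, actions or outcomes. The same construction gives a constant-competitive prior-free auction for unrestricted multi-dimensional valuations.

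Second, in the common agency model of Bernheim and Whinston with exclusion, the contract runs in polynomial time. Its guarantee holds even against a benchmark that observes the agent's action and pays only his cost of effort.

Third, the budget of the benchmark is optimal up to a constant factor. For $\gamma>3/4$, every truthful budget-balanced contract loses a factor $e^{\Omega(m)}$.
\end{abstract}

\section{Introduction}

A contract pays for results when effort cannot be observed. Often several parties benefit from the same effort, and they disagree about what the result should be. Firms that fund a shared laboratory want different discoveries, and the customers of a software team want different features. Each party knows its own preferences and would like the others to pay. A contract must then decide what to ask of the agents and collect enough money to motivate them.

Bernheim and Whinston~\cite{BW86} introduced the problem with one agent under the name \emph{common agency}. Alon, Lavi, Shamash and Talgam-Cohen~\cite{ALST} showed that with private values no contract is always truthful, efficient, individually rational and consistent with limited liability. They left open whether the other requirements can be kept when welfare is only approximated. Shi, Lavi and Zhang~\cite{SLZ} recently gave approximations for many agents by letting a broker decide which principals are \emph{eligible} to benefit. They showed that a deterministic, truthful, budget-balanced contract cannot compete with a benchmark that spends the principals' whole value. Against a benchmark that spends a quarter of the fixed-price revenue $\F$, they obtained a randomized $O(\log m)$ approximation.

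The project of~\cite{SLZ} either succeeds or fails. All principals therefore rank the agents' actions in the same order, and truthfulness reduces to monotonicity in one number. This paper treats the general model, in which the principals may disagree arbitrarily.

Both standard methods lose an unbounded factor there. Random sampling lets one group choose a plan and asks another group to pay for it. When there are many plans, the favorite of the first group may be worthless to the second. VCG-type mechanisms do let the payers choose. However, the version that covers its cost~\cite{BD14,DO17} multiplies that cost by the harmonic number $\mathcal H_m$. It builds nothing for $m$ identical principals whose total value is less than $\mathcal H_m$ times the cost.

\paragraph{Our technical tools.}
The first tool is the \emph{product rule}. It chooses a plan and a set of members so as to maximize a weighted product of the members' bids. Every member pays the same fee. She accounts for her influence on the choice through a lower probability of being eligible. The weight is a truncated factorial, which makes the fees cover the cost. The factor $e$ in Stirling's formula then takes the place of $\mathcal H_m$.

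The second tool is a \emph{stable selection} of the fee. The right fee depends on the unknown number of principals who support a good plan. We mix over all candidate numbers, with weights that change little when one principal is removed. Each principal can then face weights computed without her bid, and a small markup absorbs the discrepancies.

The third tool removes the hidden action of a single agent. Fix any action and any $\rho\in(0,1)$. There is a payment scheme that yields every outcome with at least $\rho$ times its probability under that action, and that costs at most $\rho/(1-\rho)$ times the action's cost of effort. The scheme does not depend on the bids.

\paragraph{Our results.}
The main result is the contract \emph{SAmple, Fund, Expend} (\SAFE). For every $\gamma<1/(2e)$, it is truthful, is budget-balanced in every realization, and achieves a constant approximation against the budget $\gamma\F$ (Theorem~\ref{thm:main}). No assumption is made on the values or on how actions produce outcomes. The guarantee holds even after the agents' costs are subtracted from the contract's welfare. As a by-product, the constant competitive ratio against $\F$ known for digital goods~\cite{FGHK02} extends to every setting with a finite set of alternatives and excludable bidders. This includes combinatorial auctions with arbitrary valuations (Corollary~\ref{cor:auction}).

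The second result concerns common agency. There \SAFE{} runs in polynomial time and competes with every action whose \emph{cost of effort} is at most $\gamma\F$, however expensive that action is to incentivize (Theorem~\ref{thm:common}). In particular, it obtains a constant fraction of the first-best welfare whenever the efficient action meets this condition. This answers the question of~\cite{ALST} for excludable projects with an affordable efficient action.

The third result shows that neither qualification can be dropped. For $\gamma>3/4$ the approximation ratio is $e^{\Omega(m)}$ (Theorem~\ref{thm:lower}). Without exclusion, the same is true for every $\gamma>0$ (Remark~\ref{rem:exclusion}).

Our guarantees are weaker than those of~\cite{SLZ} in two respects. Truthfulness and individual rationality hold in expectation over a final lottery, whereas theirs hold for every realization of the coins. Also, our budget constant $1/(2e)$ is smaller than their $1/4$. Our approximation constants are large, and we have not tried to optimize them. We do not know whether a universally truthful contract can be dimension-free, or where in $[1/(2e),3/4]$ the critical value of $\gamma$ lies.

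\paragraph{Other related literature.}
The product rule combines two known ideas. Maximizing a product, and withholding part of each player's allocation in place of a VCG payment, is the Partial Allocation mechanism of Cole, Gkatzelis and Goel~\cite{CGG13}, designed for fair division without money. Covering a cost by placing a potential~\cite{HM89} inside the objective is due to Blumrosen and Dobzinski~\cite{BD14} and to Dobzinski and Ovadia~\cite{DO17}. Our factorial is a multiplicative counterpart of their harmonic potential. The weights in the stable selection are modeled on the exponential mechanism~\cite{MT07}. Taking a revenue target from one random group and extracting it from another comes from Fiat, Goldberg, Hartline and Karlin~\cite{FGHK02}, and is also used in~\cite{SLZ}.

For multi-dimensional bidders, the sampling auctions of~\cite{GH01,BBHM08} need a market that is large relative to the complexity of the possible offers. Micali and Valiant~\cite{MV08} give revenue guarantees for unrestricted combinatorial auctions, with a logarithmic loss against a welfare benchmark. Our third tool uses the linear-programming duality that is standard in contract theory (see~\cite{DRT19}) and the inequality behind the guarantees of linear contracts~\cite{Car15}. Our lower bound follows the virtual-surplus arguments for large public-good economies~\cite{MP90,Nor04}, with a two-dimensional type space. Cooperation and stability among several principals are studied in~\cite{BPS26,Stable26}.

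\section{Preliminaries}\label{sec:prelim}

\paragraph{Multi-agency model.}
There are $m$ principals, $n$ agents and a finite set $O$ of outcomes. Agent $i$ chooses a hidden action $\alpha_i$ from a finite set and bears the cost $c_i(\alpha_i)\geq0$. Every agent has an action of cost zero. The action profile $\alpha$ produces the observable outcome $o$ with probability $f(o\mid\alpha)$. These data are public. Principal $j$ has a private valuation $v^j:O\to\Rp$. She obtains $v^j(o)$ if she is eligible, and zero otherwise. All parties are risk-neutral and have quasi-linear utilities.

\paragraph{Contracts and incentive compatibility.}
An \emph{offer} consists of payments $t_i:O\to\Rp$ to the agents and a recommended action profile that is a Nash equilibrium under these payments. Agents follow the recommendation. A \emph{contract} receives bids $b^j:O\to\Rp$. Using its coins, it then selects an offer, a set of eligible principals, and a non-negative outcome-dependent payment from each principal.

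A contract is \emph{budget-balanced} (\BB) if the principals pay exactly what the agents receive, for all bids, coins and outcomes. It is \emph{dominant-strategy incentive compatible} (\DSIC) if, whatever the others bid, the truthful bid maximizes a principal's expected utility and makes it non-negative. The expectation is over the coins and the outcome. The \emph{welfare} of a contract is the expected total value of the eligible principals minus the expected cost of effort, under truthful bids. It is at most the eligible value studied in~\cite{SLZ}, so our guarantees also hold for that objective.

\paragraph{Plans.}
A \emph{plan} $a$ is a finitely supported distribution over offers. Let $C(a)$ be its expected total payment to the agents. Let $v^j(a)$ and $b^j(a)$ be the expectations of $v^j(o)$ and $b^j(o)$ under $a$, and put $v(a)=(v^j(a))_{j\in[m]}$. An agent can always secure non-negative utility by taking a free action. Hence the expected cost of effort under $a$ is at most $C(a)$.

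We fix a finite nonempty set $A$ of plans that does not depend on the bids. The default choice is the cheapest offer for each action profile that can be made an equilibrium. Our construction uses only the numbers $C(a)$ and $b^j(a)$, and these may be arbitrary non-negative reals.

\paragraph{Benchmark.}
For a vector $u$, let $\pi^k(u)$ be its $k$-th largest entry. Let $\F(u)=\max_{k\geq2}k\,\pi^k(u)$, with $\F(u)=0$ if $u$ has only one entry.

\begin{definition}[Affordability]
A plan $a$ is \emph{$\gamma$-affordable} if $C(a)\leq\gamma\F(v(a))$. The benchmark is
\[
\OPT_\gamma=\max\Big\{\sum_{j\in[m]}v^j(a)\ :\ a\in A\text{ is $\gamma$-affordable}\Big\}.
\]
Here and below, the maximum of an empty set is zero.
\end{definition}

The benchmark counts the values of all principals, including those below the fixed price. In the binary-outcome model, both $C(a)$ and $v(a)$ carry the success probability as a factor. Affordability then says that the payment upon success is at most $\gamma\F(v)$, which is the condition used in~\cite{SLZ}.

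\paragraph{Constants.}
In Sections~\ref{sec:product}--\ref{sec:safe} we fix $\gamma\in[0,1/(2e))$ and set
\begin{equation}\label{eq:constants}
\eps=\frac{1-2e\gamma}{10}\in\Big(0,\frac1{10}\Big],\qquad
\lambda=e^{4\eps},\qquad
\theta=\frac{e^{1+\eps}}{1-\eps},\qquad
K=\lambda\theta.
\end{equation}
Then $0<\ln\theta<5/4$ and $K<5$. Moreover,
\begin{equation}\label{eq:slack}
\frac{(1-2\eps)^2}{2K}=\frac{(1-2\eps)^2(1-\eps)e^{-5\eps}}{2e}\geq\frac{1-10\eps}{2e}=\gamma.
\end{equation}

\section{Broker-based Rules}\label{sec:broker}

As in~\cite{SLZ}, a broker separates the principals' side of the contract from the agents' side. This lets us design the principals' side in terms of probabilities and expected payments.

\begin{definition}[Rule]
A \emph{rule} maps each bid profile to non-negative numbers $q(a)$, $x^j(a)$ and $p^j$, for $a\in A$ and $j\in[m]$, such that
\[
\sum_{a}q(a)\leq1\qquad\text{and}\qquad x^j(a)\leq q(a).
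\]
Its \emph{cost} is $\sum_aq(a)C(a)$. Its \emph{profit} is $\sum_jp^j$ minus its cost. Its \emph{net value} is $\sum_{j,a}x^j(a)v^j(a)$ minus its cost. The rule is \emph{truthful} if, for all bids of the others, the bid $b^j=v^j$ maximizes the utility $\sum_ax^j(a)v^j(a)-p^j$ and makes it non-negative.
\end{definition}

Here $q(a)$ is the probability of running plan $a$, and $x^j(a)$ is the probability of running it with $j$ eligible. Whenever we describe a rule, unspecified quantities are zero. At truthful bids, the net value of a truthful rule is at least its profit, because all utilities are non-negative.

\begin{lemma}\label{lem:broker}
A truthful rule whose profit is always non-negative is implemented by a \DSIC{} and \BB{} contract. The welfare of this contract is at least the net value of the rule.
\end{lemma}

\begin{proof}
Given the bids, let $P=\sum_jp^j$ and let $Q\leq P$ be the cost of the rule. Run plan $a$ with probability $q(a)$. In that case, make $j$ eligible with probability $x^j(a)/q(a)$, independently of the offer and the outcome. With the remaining probability, recommend free actions, offer no outcome-dependent pay, and make nobody eligible. In every case, give agent~1 the additional flat amount $P-Q$. This does not affect his incentives.

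Principal $j$ pays the share $p^j/P$ of every realized payment to an agent, or the share $1/m$ if $P=0$. The shares sum to one, so the contract is \BB. The agents receive $P$ in expectation, so $j$ pays $p^j$ in expectation. Her expected utility is therefore the same as under the rule, at every bid profile. Finally, the expected cost of effort is at most $Q$.
\end{proof}

\begin{remark}\label{rem:expost}
In this implementation a principal pays for a lottery, and she may end up ineligible. A broker who needs to avoid a deficit only in expectation has another option. He can charge $j$ only when she is eligible, asking for $b^j(a)\,p^j/\sum_{a'}x^j(a')b^j(a')$ under plan $a$ (with $0/0=0$). Truthfulness gives $p^j\leq\sum_{a'}x^j(a')b^j(a')$. So this charge is at most $b^j(a)$, and its expectation is again $p^j$.
\end{remark}

\section{Incentive Compatibility and the Product Rule}\label{sec:product}

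Fix a group $G\subseteq[m]$, a revenue target $B>0$ and an integer $k\geq1$. The integer $k$ is a guess of the number of principals who will pay. Define
\begin{equation}\label{eq:normalize}
\sigma(a)=\frac{B}{\max\{B,C(a)\}},\qquad y^j(a)=\frac{\sigma(a)\,b^j(a)}{\lambda B}.
\end{equation}
Running $a$ with probability $\sigma(a)$ costs at most $B$. The number $y^j(a)$ is the bid of $j$ for this lottery, in units of $\lambda B$. For a plan $a$ and a set $S$ of principals, define the \emph{score}
\[
\Pi_k(a,S)=\prod_{i=1}^{|S|}\min\{i,k\}\cdot\prod_{j\in S}y^j(a),
\qquad\text{and let}\qquad
M_k(G)=\max_{a\in A,\ S\subseteq G}\Pi_k(a,S).
\]
The empty set has score $1$, so $M_k(G)\geq1$. We write $G-j$ for $G\setminus\{j\}$.

\begin{definition}[Product rule]
The rule $\Prod_k(G,B)$ selects a pair $(a,S)$ that attains $M_k(G)$, breaking ties in a fixed way. We call the principals in $S$ its \emph{members}, and write $s_k=|S|$. The rule sets
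\[
q(a)=\sigma(a)\,\frac{\min\{s_k,k\}}{k},
\]
and, for every member $j$,
\[
x^j(a)=\frac{\sigma(a)}{k\,y^j(a)}\cdot\frac{M_k(G)}{M_k(G-j)},\qquad p^j=\frac{\lambda B}{k}.
\]
\end{definition}

Every member has $y^j(a)>0$, since the selected score is at least $1$.

\begin{theorem}\label{thm:product}
$\Prod_k(G,B)$ is a truthful rule. It collects $\lambda Bs_k/k$, and its cost is at most $Bs_k/k$.
\end{theorem}

\begin{proof}
The amount collected is immediate. The bound on the cost follows from $\sigma(a)C(a)\leq B$. Clearly $q(a)\leq1$. For a member $j$,
\[
M_k(G-j)\ \geq\ \Pi_k(a,S-j)\ =\ \frac{M_k(G)}{\min\{s_k,k\}\,y^j(a)}.
\]
Substituting this into the definition of $x^j(a)$ gives $x^j(a)\leq q(a)$.

For truthfulness, fix $j\in G$ and the other bids. Let $\widetilde\Pi_k$ and $\widetilde M_k$ be computed with $v^j$ in place of $b^j$. The number
\[
U=\frac{\lambda B}{k}\left(\frac{\widetilde M_k(G)}{M_k(G-j)}-1\right)
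\]
is non-negative and does not depend on $b^j$. If the bid of $j$ does not make her a member, her utility is $0\leq U$. If it does, then by Eq.~\eqref{eq:normalize} her utility is
\[
\frac{\lambda B}{k}\left(\frac{v^j(a)}{b^j(a)}\cdot\frac{\Pi_k(a,S)}{M_k(G-j)}-1\right)
=\frac{\lambda B}{k}\left(\frac{\widetilde\Pi_k(a,S)}{M_k(G-j)}-1\right)\ \leq\ U.
\]
Now suppose that she bids truthfully. If she is a member, the last inequality is an equality. If she is not, then $\widetilde M_k(G)=M_k(G-j)$, so $U=0$. In both cases she obtains $U$.
\end{proof}

\section{Stable Selection of the Fee}\label{sec:selection}

The product rule never loses money, but it earns a constant fraction of $B$ only if $s_k=\Omega(k)$. This can fail in two ways. If $k$ is too small, the fee may be too high for anyone to join. If $k$ is too large, a few principals with high bids may win and pay only a few small fees. This section removes the need to know $k$.

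\subsection{The funding rule}

Keep $B$ and the normalized bids $y^j(a)$ as above. For $k\in[m]$, define the \emph{shortfall}
\[
d_k(G)=\max\Big\{0,\ k-\max_{a\in A}\Big|\Big\{j\in G:\ y^j(a)\geq\frac{\theta}{k+1}\Big\}\Big|\Big\}.
\]
We would like to use the first index whose shortfall is zero. One principal can change that index, so we use a smooth version of this choice. Let
\[
h_k(G)=e^{-\eps d_k(G)},\qquad L_0=\eps^{-2},\qquad L_k(G)=L_0+\sum_{i=1}^kh_i(G),
\]
and define the weights
\[
w_k(G)=\frac{L_0\,h_k(G)}{L_{k-1}(G)\,L_k(G)}=\frac{L_0}{L_{k-1}(G)}-\frac{L_0}{L_k(G)}.
\]

\begin{lemma}\label{lem:stable}
We have $\sum_{k\in[m]}w_k(G)\leq1$. For every $j\in G$ and $k\in[m]$,
\[
e^{-3\eps}\,w_k(G)\ \leq\ e^{-2\eps}\,w_k(G-j)\ \leq\ w_k(G).
\]
\end{lemma}

\begin{proof}
The sum telescopes to $1-L_0/L_m(G)$. Removing $j$ raises each shortfall by $0$ or $1$. It therefore multiplies every $h_i$ and every $L_i$ by a factor in $[e^{-\eps},1]$. So it multiplies $w_k$ by a factor in $[e^{-\eps},e^{2\eps}]$.
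\end{proof}

\begin{definition}[Funding rule]
Let $(q_k,x_k,p_k)$ be the output of $\Prod_k(G,B)$. The rule $\Fund(G,B)$ sets
\[
q=\sum_{k\in[m]}w_k(G)\,q_k,\qquad
(x^j,p^j)=\sum_{k\in[m]}e^{-2\eps}\,w_k(G-j)\,(x^j_k,p^j_k)\quad\text{for }j\in G.
\]
We let $\Fund(G,0)$ be identically zero.
\end{definition}

\begin{lemma}\label{lem:fund}
For $B>0$, $\Fund(G,B)$ is a truthful rule, and its profit is at least
\[
\eps B\sum_{k\in[m]}w_k(G)\,\frac{s_k}{k}\ \geq\ 0.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:stable} and Theorem~\ref{thm:product} give $\sum_aq(a)\leq1$ and $x^j(a)\leq q(a)$. The utility of $j$ is a non-negative combination of her utilities under truthful rules, and the coefficients do not depend on her bid. So the rule is truthful.

By the same two results, the term with index $k$ collects at least $e^{-3\eps}w_k(G)\lambda Bs_k/k$ and costs at most $w_k(G)Bs_k/k$. The claim follows from $e^{-3\eps}\lambda-1=e^{\eps}-1\geq\eps$.
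\end{proof}

\subsection{The profit guarantee}

\begin{definition}[Capacity]
Let $b^G(a)=(b^j(a))_{j\in G}$. The \emph{capacity} of $G$ is
\[
\tau(G)=\max\left\{\frac{(k+1)\,\pi^k(b^G(a))}{K}\ :\ a\in A,\ \ 1\leq k\leq|G|,\ \ \frac{(k+1)\,\pi^k(b^G(a))}{K}\geq C(a)\right\}.
\]
\end{definition}

Suppose that $0<B\leq\tau(G)$, and let $(a,k)$ attain the capacity. Then $k$ principals of $G$ bid at least $K\max\{B,C(a)\}/(k+1)$ for $a$. By Eq.~\eqref{eq:normalize} and $K=\lambda\theta$, this means that $d_k(G)=0$. Let $k^*$ be the \emph{smallest} index whose shortfall is zero. Call an index $k$ \emph{good} if $k\leq k^*$ and $d_k(G)\leq\eps k$. The next two lemmas are stated in this setting.

\begin{lemma}\label{lem:members}
If $k$ is good, then $s_k/k\geq\eps/2$.
\end{lemma}

\begin{proof}
Let $r=k-d_k(G)$, so that $(1-\eps)k\leq r\leq k$. For some plan, $r$ principals of $G$ have normalized bids of at least $\theta/(k+1)$. We have $r!\geq((r+1)/e)^r$, because $(r+1)^r/r!=\prod_{i=1}^r(1+1/i)^i\leq e^r$. Since $r+1\geq(1-\eps)(k+1)$,
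\begin{equation}\label{eq:score-lower}
M_k(G)\ \geq\ r!\left(\frac{\theta}{k+1}\right)^r\ \geq\ \left(\frac{\theta\,(r+1)}{e\,(k+1)}\right)^r\ \geq\ e^{\eps r}.
\end{equation}

If $s_k\geq k$, there is nothing to prove. Otherwise let $(a,S)$ be the selected pair. Every $i\leq s_k$ is smaller than $k^*$, so $d_i(G)>0$. Hence the $i$-th largest normalized bid for $a$ among the members is less than $\theta/(i+1)$. It follows that
\begin{equation}\label{eq:score-upper}
M_k(G)=\Pi_k(a,S)\ \leq\ \prod_{i=1}^{s_k}\frac{i\,\theta}{i+1}\ \leq\ \theta^{s_k}.
\end{equation}
Comparing Eq.~\eqref{eq:score-lower} with Eq.~\eqref{eq:score-upper} gives $s_k\geq\eps(1-\eps)k/\ln\theta\geq\eps k/2$.
\end{proof}

The selected plan may be unrelated to the plan used in Eq.~\eqref{eq:score-lower}. The proof shows that \emph{every} pair with a high score has many members. This is why the number of plans plays no role in our bounds.

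\begin{lemma}\label{lem:mass}
The weights $w_k(G)$ of the good indices sum to at least $\eps^2/5$.
\end{lemma}

\begin{proof}
An index $k\leq k^*$ that is not good has $h_k\leq e^{-\eps^2k}$. These values sum to at most $1/(e^{\eps^2}-1)\leq L_0$. The index $k^*$ is good and has $h_{k^*}=1$. So there is a first index $k^\circ\leq k^*$ such that the sum of $h_k$ over the good indices $k\leq k^\circ$ is at least $1$. This sum is at most $2$, since each term is at most $1$. Thus $L_k\leq2L_0+2$ for all $k\leq k^\circ$. The good indices up to $k^\circ$ therefore have total weight at least
\[
\frac{L_0}{(2L_0+2)^2}=\frac{\eps^2}{(2+2\eps^2)^2}\geq\frac{\eps^2}{5}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:fund}, \ref{lem:members} and~\ref{lem:mass} together give the following result.

\begin{theorem}\label{thm:fund}
For every $B\geq0$, the rule $\Fund(G,B)$ is truthful and has non-negative profit at all bids. If $B\leq\tau(G)$, its profit is at least $\eps^4B/10$.
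\end{theorem}

\section{The Sample, Fund, Expend Contract}\label{sec:safe}

Two problems remain. The target $B$ is unknown, and a plan that raises money need not have a high total value. \SAFE{} therefore uses three random groups. The first sets the target, the second generates a profit, and the third decides how that profit is spent.

\subsection{Algorithm Description}

We need two more rules, both of VCG type.

\paragraph{The rule $\Expend(Z,R)$.}
Given a group $Z$ and a budget $R\geq0$, let $\phi(a)=\min\{1,R/C(a)\}$, with $\phi(a)=1$ if $C(a)=0$. Select a plan $a$ that maximizes $\phi(a)\sum_{j\in Z}b^j(a)$, and set $q(a)=\phi(a)$. For $j\in Z$, set $x^j(a)=\phi(a)$ and
\[
p^j=\max_{a'\in A}\ \phi(a')\sum_{\ell\in Z-j}b^\ell(a')\ -\ \phi(a)\sum_{\ell\in Z-j}b^\ell(a).
\]
For fixed $R$, this is the VCG mechanism with Clarke payments over a fixed set of lotteries, so it is truthful. Its cost is at most $R$.

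\paragraph{The rule $\Solo$.}
Let $u^j=\max\{0,\max_a(b^j(a)-C(a))\}$. If some $u^j$ is positive, select a principal $j$ with the largest $u^j$ and a plan $a$ that attains it. Set $q(a)=x^j(a)=1$ and $p^j=C(a)+\max_{\ell\neq j}u^\ell$. This is a second-price auction for the right to buy one plan at cost, so it is truthful. Its profit is non-negative, and at truthful bids its net value is $\max_ju^j$.

\paragraph{The contract \SAFE.}
\begin{enumerate}
\item Put each principal into $Z$ independently with probability $\eps$.
\item Arrange the remaining principals and one extra marker in uniformly random order. Let $X$ be the set of principals before the marker, and $Y$ the set of those after it.
\item Let $B=\tau(X)$, and let $R$ be the profit of $\Fund(Y,B)$ at the submitted bids.
\item Use Lemma~\ref{lem:broker} to implement the rule
\begin{equation}\label{eq:mixture}
\tfrac13\,\Fund(Y,B)+\tfrac13\,\Expend(Z,R)+\tfrac13\,\Solo.
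\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $0\leq\gamma<1/(2e)$ and $\eps=(1-2e\gamma)/10$. For every multi-agency instance and every finite set $A$ of plans, \SAFE{} is \DSIC{} and \BB, and its welfare is at least
\[
\frac{\eps^6}{60}\cdot\OPT_\gamma.
\]
Given the numbers $C(a)$ and $b^j(a)$, it is computed with $O(|A|\,m^3)$ arithmetic operations.
\end{theorem}

For the running time, sort the bids for each plan once. For a given plan and a given number of members, the score is largest when the members are the highest bidders. Each of the $O(m^2)$ quantities $M_k(G)$ and $d_k(G)$, for $G=Y$ or $G=Y-j$, then takes $O(|A|m)$ operations. The remaining steps are no more expensive. The next two subsections prove the other claims.

\subsection{Analysis of the \DSIC{} and \BB{} Properties}

\begin{lemma}\label{lem:safe-dsic}
For every fixed partition $(X,Y,Z)$, the rule in Eq.~\eqref{eq:mixture} is truthful and has non-negative profit.
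\end{lemma}

\begin{proof}
A principal in $X$ receives an allocation or pays only in $\Solo$. A principal in $Y$ also takes part in $\Fund(Y,B)$, and $B$ does not depend on her bid. A principal in $Z$ takes part in $\Solo$ and in $\Expend(Z,R)$, and $R$ does not depend on her bid. So every principal's utility is a sum of terms, each of which is maximized and made non-negative by her truthful bid. The three rules have profits $R$, at least $-R$, and at least $0$, respectively.
\end{proof}

By Lemma~\ref{lem:broker}, \SAFE{} is \DSIC{} and \BB. This remains true if the partition is announced before the bidding.

\subsection{Approximation Analysis}

From now on the bids are truthful.

\begin{lemma}\label{lem:sample}
Fix $Z$ and a plan $a$. Suppose that $t\geq2$ principals outside $Z$ value $a$ at $\nu>0$ or more, and that
\[
B^*=\frac{(1-2\eps)(t+1)\,\nu}{2K}\ \geq\ C(a).
\]
Then $R\geq\eps^4B^*/10$ with probability at least $\eps$ over Step~2.
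\end{lemma}

\begin{proof}
Let $\ell=\max\{1,\lfloor(\frac12-\eps)(t+1)\rfloor\}$. Let $E$ be the event that each of $X$ and $Y$ contains at least $\ell$ of the $t$ principals. The number of them in $X$ is uniform on $\{0,\dots,t\}$, so
\[
\Pr[E]=\frac{t+1-2\ell}{t+1}\geq2\eps.
\]
If $\ell=1$, the inequality holds because the fraction is at least $1/3$. Otherwise it follows from $\ell\leq(\frac12-\eps)(t+1)$.

We have $(\ell+1)\nu/K\geq B^*\geq C(a)$. Hence $\tau(X)\geq B^*$ on $E$. Exchanging $X$ and $Y$ preserves both their joint distribution and the event $E$. So with probability at least $\Pr[E]/2\geq\eps$ we have $B^*\leq\tau(X)\leq\tau(Y)$. In that case Theorem~\ref{thm:fund} gives $R\geq\eps^4\tau(X)/10$.
\end{proof}

\begin{proof}[Proof of the welfare bound in Theorem~\ref{thm:main}]
The net value of $\Fund(Y,B)$ is at least its profit $R$, and the cost of $\Expend(Z,R)$ is at most $R$. Lemma~\ref{lem:broker} therefore shows that, for every plan $a$, the welfare $W$ of \SAFE{} satisfies
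\begin{equation}\label{eq:welfare}
3W\ \geq\ \sum_{j\in[m]}v^j(a)\,\E\big[\mathbf 1_{j\in Z}\,\phi(a)\big]\ +\ \max\big\{0,\ \pi^1(v(a))-C(a)\big\}.
\end{equation}
Let $a$ be $\gamma$-affordable. We show that $3W\geq\frac{\eps^6}{20}\sum_jv^j(a)$.

Suppose first that $\F(v(a))=0$. Then $C(a)=0$, and at most one principal has a positive value for $a$. The last term of Eq.~\eqref{eq:welfare} then equals $\sum_jv^j(a)$.

Otherwise write $\F(v(a))=k\nu$, where $k\geq2$ and $\nu=\pi^k(v(a))>0$. Let $T$ be a set of $k$ principals with the highest values for $a$.

Consider a principal $j$ for whom $k'=|T-j|$ is at least $2$. She is in $Z$ with probability $\eps$. Independently of this, Markov's inequality shows that with probability at least $1/2$, at most $2\eps k'$ principals of $T-j$ are in $Z$. Suppose that both events occur, and let $t=|T\setminus Z|$. Then $t\geq(1-2\eps)k'>1$, so $t\geq2$. Also $t+1\geq(1-2\eps)k$. By Eq.~\eqref{eq:slack}, the quantity $B^*$ of Lemma~\ref{lem:sample} satisfies
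\[
B^*\ \geq\ \frac{(1-2\eps)^2}{2K}\,k\nu\ \geq\ \gamma\F(v(a))\ \geq\ C(a).
\]
So with conditional probability at least $\eps$ we have $R\geq\eps^4C(a)/10$, and hence $\phi(a)\geq\eps^4/10$. Altogether,
\begin{equation}\label{eq:each}
\E\big[\mathbf 1_{j\in Z}\,\phi(a)\big]\ \geq\ \eps\cdot\frac12\cdot\eps\cdot\frac{\eps^4}{10}=\frac{\eps^6}{20}.
\end{equation}

If $k\geq3$, this covers every principal. If $k=2$, it covers all principals outside $T$. In that case $C(a)\leq2\gamma\nu\leq\pi^1(v(a))/2$. The last term of Eq.~\eqref{eq:welfare} is then at least $\pi^1(v(a))/2\geq\frac14\sum_{j\in T}v^j(a)$. In both cases, Eq.~\eqref{eq:welfare} and Eq.~\eqref{eq:each} give the claim.
\end{proof}

If the broker keeps the profit, the construction becomes an auction.

\begin{corollary}\label{cor:auction}
Suppose that a seller chooses among finitely many alternatives $a$ at no cost and may exclude any bidder. Let the bidders have arbitrary private values $v^j(a)\geq0$. There is a truthful-in-expectation auction, in which a truthful bidder never pays more than her realized value, whose expected revenue is at least an absolute constant times $\max_a\F(v(a))$.
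\end{corollary}

\begin{proof}
Take $C\equiv0$ and $\gamma=0$, so that $\eps=1/10$. Set $Z=\emptyset$, draw $X$ and $Y$ as in Step~2, and run $\Fund(Y,\tau(X))$ with the charges of Remark~\ref{rem:expost}. Suppose that $\F(v(a))=k\,\pi^k(v(a))>0$ with $k\geq2$. Apply Lemma~\ref{lem:sample} with $t=k$ and $\nu=\pi^k(v(a))$. Since $K<5$, the expected revenue is at least $\eps^5\F(v(a))/125$.
\end{proof}

In a combinatorial auction the alternatives are the allocations. The benchmark is then the largest product $k\nu$, with $k\geq2$, such that $k$ bidders can simultaneously receive bundles that are each worth at least $\nu$ to their recipients.

\section{Common Agency: Positive and Negative Results}\label{sec:common}

The benchmark $\OPT_\gamma$ must pay the agents enough to overcome moral hazard, and this can far exceed their cost of effort. For a single agent we can compete with a benchmark that has no such handicap. For an action $\alpha$, write $v^j(\alpha)=\sum_of(o\mid\alpha)v^j(o)$, and define
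\[
\FB_\gamma=\max\Big\{\sum_{j\in[m]}v^j(\alpha)\ :\ c(\alpha)\leq\gamma\F(v(\alpha))\Big\}.
\]
The maximum includes actions that no payment scheme can induce.

\subsection{Competing with Observable Actions}

\begin{lemma}\label{lem:simulate}
Let $n=1$ and $\rho\in(0,1)$. For every action $\alpha$ there is a plan $a_\alpha$ under which each outcome $o$ has probability at least $\rho f(o\mid\alpha)$, and for which
\[
C(a_\alpha)\leq\frac{\rho}{1-\rho}\,c(\alpha).
\]
The plan is computed from the public data by solving one linear program and its dual.
\end{lemma}

\begin{proof}
Write $f_\beta$ for the vector $f(\cdot\mid\beta)$. For a distribution $\mu$ over actions, let $f_\mu$ and $c(\mu)$ be the corresponding averages. Choose $\mu$ to minimize $c(\mu)$ subject to $f_\mu\geq\rho f_\alpha$ in every coordinate. The point mass on $\alpha$ is feasible, so an optimum exists.

Let $t\in\Rp^{O}$ be optimal dual multipliers of these constraints. By linear-programming duality, $\mu$ maximizes $t\cdot f_{\mu'}-c(\mu')$ over all distributions $\mu'$. By complementary slackness, $t\cdot f_\mu=\rho\,t\cdot f_\alpha$. Thus every action in the support of $\mu$ is a best response to the payments $t$. Let $a_\alpha$ offer $t$ and recommend an action drawn from $\mu$. Comparing $\mu$ with $\alpha$ gives
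\[
t\cdot f_\alpha-c(\alpha)\ \leq\ t\cdot f_\mu-c(\mu)\ \leq\ \rho\,t\cdot f_\alpha.
\]
Hence $t\cdot f_\alpha\leq c(\alpha)/(1-\rho)$. Since $C(a_\alpha)=\rho\,t\cdot f_\alpha$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:common}
Let $0\leq\gamma<1/(2e)$ and $\eta=1-2e\gamma$. Every common agency instance has a \DSIC{} and \BB{} contract whose welfare is at least $\Omega(\eta^7)\cdot\FB_\gamma$, where the hidden constant is absolute. The contract is computed by solving one linear program per action and performing polynomially many further arithmetic operations.
\end{theorem}

\begin{proof}
Let $\rho=\eta/2$ and $\gamma'=\gamma/(1-\rho)$. Then $2e\gamma'=(1-\eta)/(1-\eta/2)\leq1-\eta/2$. Let $A$ consist of the plans $a_\alpha$ of Lemma~\ref{lem:simulate}, and run \SAFE{} with parameter $\gamma'$. Its constant $\eps$ is at least $\eta/20$.

Values are non-negative, so $v^j(a_\alpha)\geq\rho\,v^j(\alpha)$ for every $j$. If $c(\alpha)\leq\gamma\F(v(\alpha))$, then
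\[
C(a_\alpha)\ \leq\ \gamma'\rho\,\F(v(\alpha))\ \leq\ \gamma'\F(v(a_\alpha)).
\]
Therefore $\OPT_{\gamma'}\geq\rho\,\FB_\gamma$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{remark}
The same welfare bound holds for any number of agents, with $c(\alpha)=\sum_ic_i(\alpha_i)$, under two conditions. Each agent $i$ independently produces his own observable outcome $o_i$. Each valuation is XOS, that is, a maximum of functions $\sum_iu_i(o_i)$ with $u_i\geq0$. To see this, apply Lemma~\ref{lem:simulate} to each agent separately. Couple the resulting outcome $o'$ with $o\sim f(\cdot\mid\alpha)$ so that $o'_i=o_i$ whenever an independent coin of bias $\rho$ shows heads. Evaluating at $o'$ the additive function that attains $v^j(o)$ gives $\E[v^j(o')]\geq\rho\,\E[v^j(o)]$. The rest of the proof is unchanged, with one plan per action profile.
\end{remark}

\subsection{Impossibility Results}

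A single plan of known cost can be financed truthfully by equal shares whenever some fixed price covers that cost~\cite{MS01}. This is no longer true when the principals disagree about the plan, even if the outcome reveals the action.

\begin{theorem}\label{thm:lower}
Fix $\gamma>3/4$. For every large even $m$, there is a common agency setting in which every \DSIC{} and \BB{} contract has, at some value profile with $\FB_\gamma>0$, an expected eligible value of at most $e^{-\Omega(m)}\FB_\gamma$. In this setting $\OPT_\gamma=\FB_\gamma$ for the default set of plans.
\end{theorem}

\begin{proof}
Choose $\xi\in(0,1/2)$ such that $\kappa=\frac32+3\xi$ satisfies $\kappa\leq2\gamma(1-\xi)$. The agent has a free action whose outcome is worthless to everyone. For every $S\subseteq[m]$ with $|S|=m/2$, he also has an action of cost $\kappa m$ that surely produces the outcome $o_S$. Paying $\kappa m$ for $o_S$ alone induces this action, so $\OPT_\gamma=\FB_\gamma$.

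Each principal is \emph{low} or \emph{high}, independently and with equal probabilities. Her value for $o_S$ is given by the following table.
\[
\begin{array}{c|cc}
 & j\notin S & j\in S\\ \hline
\text{low} & 0 & 2\\
\text{high} & 2 & 3
\end{array}
\]
Let $N$ be the number of high principals. Call a profile \emph{typical} if $|N-m/2|\leq\xi m$. By Hoeffding's inequality, a profile is atypical with probability at most $2e^{-2\xi^2m}$. At a typical profile, some $S$ contains all but at most $\xi m$ of the low principals. Then at least $(1-\xi)m$ principals value $o_S$ at $2$ or more. The corresponding action is $\gamma$-affordable, so $\FB_\gamma\geq2(1-\xi)m$.

Fix a \DSIC{} and \BB{} contract. At a given profile, let $q$ be the probability of a costly action, and let $p^j$ be the expected payment of $j$. Let $g^j$ be the probability that $j$ is eligible and the outcome is some $o_S$ with $j\in S$. Define $\bar g^j$ in the same way with $j\notin S$.

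Fix the types of the others, and use the subscripts $L$ and $H$ for the two reports of $j$. Individual rationality of the low type gives $p^j_L\leq2g^j_L$. Truthfulness of the high type gives
\[
2\bar g^j_H+3g^j_H-p^j_H\ \geq\ 2\bar g^j_L+3g^j_L-p^j_L\ \geq\ g^j_L.
\]
Together these yield $p^j_L+p^j_H\leq g^j_L+g^j_H+2(g^j_H+\bar g^j_H)$. Average this over the types of the others and sum over $j$. Using $\sum_jg^j\leq qm/2$ and $g^j+\bar g^j\leq q$, we get
\[
\E\Big[\sum_jp^j\Big]\ \leq\ \E\Big[q\Big(\frac m2+2N\Big)\Big].
\]
The agent's expected pay covers his expected cost, so \BB{} gives $\sum_jp^j\geq\kappa mq$ at every profile. Hence
\[
\E\Big[q\Big(\kappa m-\frac m2-2N\Big)\Big]\leq0.
\]
The factor that multiplies $q$ is at least $\xi m$ at typical profiles, and at least $-m$ everywhere. It follows that $\E[q\,\mathbf 1_{\text{typical}}]\leq2e^{-2\xi^2m}/\xi$. So some typical profile has $q\leq e^{-\Omega(m)}$. The expected eligible value at that profile is at most $3mq$.
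\end{proof}

\begin{remark}\label{rem:exclusion}
Exclusion is necessary for every $\gamma>0$, by the classical free-rider argument~\cite{MP90}. Take one costly action, of cost $\gamma m/3$, and values for its outcome that are independent and uniform on $\{0,1\}$. Let $N$ count the principals of value $1$. If everyone is always eligible, then a principal of value $0$ pays nothing. A principal of value $1$ therefore pays at most the increase in $q$ caused by her report. This gives $\E[\sum_jp^j]\leq\E[q(2N-m)]$. With $\xi=\min\{\gamma,1\}/9$, the last step of the proof above shows that $q\leq e^{-\Omega(m)}$ at some typical profile, although the action is $\gamma$-affordable there.
\end{remark}

\end{document}
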